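\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jj}{\mathbf j}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tN}{\widetilde\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\tdv}{\widetilde{\dv}\,}

\begin{document}

\title[Conserved quantities by linearization]{Total center of mass and angular momentum in general relativity: a proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
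Chen, Wang and Yau defined the total center of mass and the total angular momentum of an asymptotically flat initial data set as limits of quasi-local integrals. They proved that the limits are finite for vacuum data of order $1$, and that along the vacuum Einstein evolution the angular momentum is constant while the center of mass moves with velocity $p/e$. We give a short proof of these theorems, including the version with weak asymptotics. After rescaling, the quasi-local integrals become smooth functionals near the round unit sphere. Their linear parts do not involve the isometric embedding and are classical flux integrals. Their quadratic parts see only the leading order of the data, which does not change in time, so they never have to be computed.
\end{abstract}

\maketitle

\section{Introduction}

The gravitational field has no local energy density, so the conserved quantities of general relativity are attached to surfaces rather than to volumes. For an isolated system the surfaces are large spheres, and the energy $e$ and linear momentum $p$ are the flux integrals of Arnowitt, Deser and Misner (ADM) \cite{ADM}. The corresponding integrals for angular momentum and center of mass \cite{RT,BOM} carry one more power of the radius, and their convergence is usually secured by parity conditions.

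Chen, Wang and Yau \cite{CWY} started instead from the quasi-local mass of \cite{WY}. They embed each large sphere isometrically and optimally in Minkowski space, define quasi-local conserved quantities by means of this embedding, and let the radius tend to infinity. This gives a total center of mass $C^i$ and a total angular momentum $J_i$. The definitions and conventions are recalled in Sections \ref{sec:ql} and \ref{sec:total}. The purpose of this article is to give a simpler proof of the three main theorems of \cite{CWY}.

\vskip 10pt
\noindent{\bf Theorem A} (Theorem \ref{thm:finite})
{\it On a vacuum initial data set that is asymptotically flat of order $1$, the limits defining $C^i$ and $J_i$ exist and are finite.}
\vskip 10pt

\noindent{\bf Theorem B} (Theorem \ref{thm:evolution})
{\it Let such a data set, with ADM energy-momentum $(e,p^i)$, evolve by the vacuum Einstein equation with lapse $N=1+O(r^{-1})$ and shift $\gamma=\gamma^{(-1)}r^{-1}+O(r^{-2})$. Then}
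\[
\partial_tC^i(t)=\frac{p^i}{e},\qquad \partial_tJ_i(t)=0 .
\]

\noindent{\bf Theorem C} (Theorem \ref{thm:evolution})
{\it The conclusion of Theorem B remains true for vacuum data with only $g=\delta+O(r^{-1})$ and $k=O(r^{-2})$, provided that $C^i$ and $J_i$ are finite at $t=0$.}
\vskip 10pt

To our knowledge the only earlier proof is the original one \cite[Sections 7, 9, 10 and the appendix]{CWY}. It expands the surface data and the embedding to two orders in $1/r$, analyzes the linearized isometric embedding equation by Nirenberg's method, differentiates the embedding in time, and uses a conservation law on a timelike cylinder. The argument is then adapted to the weaker asymptotics.

We replace these steps by one application of Taylor's formula. Shrunk to unit size, the coordinate sphere of radius $r$ and its embedding differ from the round sphere by $O(1/r)$, and the integrals in question scale like $r^2$. Only the linear and quadratic terms survive in the limit. The embedding drops out of the linear term, because the first variation of mean curvature is orthogonal to the coordinate functions, and exact forms are orthogonal to rotations. What is left is a combination of the classical fluxes. The quadratic term is bounded, and its asymptotic independence of time follows from the infinitesimal rigidity of the sphere. Theorems B and C are proved together, and no lemma of \cite{CWY} is used.

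Several earlier works are close to this approach. Baskaran, Lau and Petrov \cite{BLP} showed, under parity conditions, that the Brown--York integral with lapse $x^i$ tends to the center of mass integral of \cite{BOM}. Chen and Wang \cite{CW} computed $C^i$ and $J_i$ for data with harmonic asymptotics. The law $\partial_tC=p/e$ was proved for centers defined by foliations by Nerz \cite{Nerz} and by Cederbaum and Sakovich \cite{CS}. The center of \cite{CS} is also a classical flux plus a quadratic correction that is constant in time; see \cite{CM}. Our two lemmas on fluxes are essentially classical \cite{RT,BOM}, and the way we discard divergence-free terms is related to arguments of Michel \cite{Michel} and Herzlich \cite{Herzlich}. The formulas of Lemma \ref{lem:linear} are standard or appear, as leading coefficients, in \cite{CWY1,CWY}. What we add is the reduction to these facts, which is Proposition \ref{prop:compare} together with Lemma \ref{lem:rigid}.

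\section{The quasi-local conserved quantities}\label{sec:ql}

Let $\Sigma$ be a closed spacelike surface in a spacetime, with induced metric $\sigma$ and inward spacelike mean curvature vector $H$. Let $e_3,e_4$ be an orthonormal normal frame, with $e_3$ outward and $e_4$ future directed. The form $\alpha_H$ is the connection form $\langle\nabla e_3,e_4\rangle$ of the frame with $e_3=-H/|H|$. In terms of any other frame,
\begin{equation}\label{alpha}
\alpha_H=\langle\nabla e_3,e_4\rangle-d\sinh^{-1}\frac{\langle H,e_4\rangle}{|H|}.
\end{equation}

Let $X=(X^0,X^1,X^2,X^3):\Sigma\to\R^{3,1}$ be an isometric embedding, and let $|H_0|$ and $\alpha_{H_0}$ be the same quantities for its image. Let $T$ be a future unit timelike vector of $\R^{3,1}$, and put $\tau=-\langle X,T\rangle$. With $\nabla$ and $\Delta$ now those of $\sigma$, the mass density $\rho$ and the one-form $\jj$ of \cite{CWY} are
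\begin{align}
\rho&=\frac{|H_0|^2-|H|^2}{\sqrt{|H_0|^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}+\sqrt{|H|^2(1+|\nabla\tau|^2)+(\Delta\tau)^2}},\label{rho}\\
\jj&=\rho\,d\tau-d\sinh^{-1}\Big(\frac{\rho\,\Delta\tau}{|H_0||H|}\Big)-\alpha_{H_0}+\alpha_H.\label{j}
\end{align}
In \eqref{rho} we have rationalized the difference of square roots in the original formula.

\begin{definition}[\cite{WY,CWY}]
The pair $(X,T)$ is optimal if $\dv_\sigma\jj=0$. For an optimal pair and a vector field $K$ on $\R^{3,1}$, with tangential part $K^\top$ along $X(\Sigma)$, set
\[
E(K)=-\frac1{8\pi}\int_\Sigma\big(\langle K,T\rangle\rho+\jj(K^\top)\big).
\]
\end{definition}

Choose a Lorentz transformation $A$ with $A\partial_0=T$. The center of mass and the angular momentum correspond to
\[
K_i=X^iA\partial_0+X^0A\partial_i,\qquad K_{jl}=X^jA\partial_l-X^lA\partial_j .
\]
Here $A$ acts on the values of the standard boost and rotation fields, as it does in the proof of \cite[Theorem 9.6]{CWY}; see also Remark \ref{rem:push}. Introduce the moments
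\[
Z^\alpha=\frac1{8\pi}\int_\Sigma X^\alpha\rho,\qquad
L^{\alpha\beta}=\frac1{16\pi}\int_\Sigma\jj\big(X^\alpha\nabla X^\beta-X^\beta\nabla X^\alpha\big).
\]
Since $\jj$ is divergence free, $L^{\alpha\beta}=\frac1{8\pi}\int_\Sigma X^\alpha\jj(\nabla X^\beta)$. Writing $A_{\alpha\beta}=\langle A\partial_\alpha,\partial_\beta\rangle$, we have $(A\partial_\alpha)^\top=A_{\alpha\beta}\nabla X^\beta$, and therefore
\begin{equation}\label{EZL}
E(K_i)=Z^i-A_{0\beta}L^{i\beta}-A_{i\beta}L^{0\beta},\qquad
E(K_{jl})=A_{j\beta}L^{l\beta}-A_{l\beta}L^{j\beta}.
\end{equation}

\section{The total conserved quantities at spatial infinity}\label{sec:total}

Let $(M,g,k)$ be an initial data set with Cartesian coordinates $x^i$ outside a compact set. Put $r=|x|$, $\nu=x/r$ and $h=g-\delta$, and let $\Sigma_r$ be the coordinate sphere of radius $r$. Our sign convention is $k(u,v)=\langle\nabla_uv,n\rangle$, with $n$ the future unit normal. The data set is \emph{vacuum} if
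\begin{equation}\label{constraint}
R(g)+(\tr_gk)^2-|k|_g^2=0,\qquad \dv_g\big(k-(\tr_gk)g\big)=0 .
\end{equation}

\begin{definition}
We call $(M,g,k)$ asymptotically flat if $h=O(r^{-1})$ and $k=O(r^{-2})$. It is asymptotically flat of order $1$ if, with coefficients depending only on $x/r$,
\[
h=\frac{g^{(-1)}}{r}+\frac{g^{(-2)}}{r^2}+o(r^{-2}),\qquad
k=\frac{k^{(-2)}}{r^2}+\frac{k^{(-3)}}{r^3}+o(r^{-3}).
\]
\end{definition}

As in \cite{CWY}, all decay hypotheses may be differentiated: a Cartesian derivative gains one power of $r$, and an angular derivative loses nothing. Six derivatives are enough for us.

From now on $\tr$, $\dv$ and the area element in a flux integral are Euclidean unless marked otherwise, and a tilde refers to the unit sphere $S^2$. For a symmetric tensor $s$ write $\bar s=s-(\tr s)\delta$. The ADM energy and momentum are
\[
e=\lim_{r\to\infty}\frac1{16\pi}\int_{\Sigma_r}(\dv\bar h)(\nu),\qquad
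p^i=\lim_{r\to\infty}\frac1{8\pi}\int_{\Sigma_r}\bar k(\partial_i,\nu).
\]
The definition below presupposes that $(e,p)$ is future timelike. Put $m=\sqrt{e^2-|p|^2}$ and $a=(e,p)/m$.

\begin{definition}[\cite{CWY}]\label{def:total}
Let $(X_r,T(r))$ be optimal pairs for the spheres $\Sigma_r$, and let $A(r)\partial_0=T(r)$. Define $V_r:S^2\to\R^{3,1}$ by $V_r(y)=X_r(ry)-(0,ry)$, and suppose that
\begin{equation}\label{family}
V_r=O(1),\qquad T(r)=a+O(r^{-1}),\qquad A(r)=A^{(0)}+O(r^{-1}).
\end{equation}
The total center of mass and total angular momentum are
\[
C^i=\frac1m\lim_{r\to\infty}E(K_i),\qquad J_i=\lim_{r\to\infty}\epsilon_{ijl}E(K_{jl}).
\]
\end{definition}

The family $(X_r,T(r))$ is an ingredient of the definition, here as in \cite{CWY}. For data of order $1$ it is the family of \cite{CWY1}, for which \eqref{family} holds and $V_r$ converges as $r\to\infty$. For weaker asymptotics, the existence of a family with these bounds is a hypothesis of \cite[Theorem 10.2]{CWY}.

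By a \emph{vacuum evolution} we mean a family $(g(t),k(t))$ of vacuum data sets that solves
\begin{equation}\label{evolution}
\begin{split}
\partial_tg&=-2Nk+\mathcal L_\gamma g,\\
\partial_tk_{ij}&=-\nabla_i\nabla_jN+N\big(R_{ij}+(\tr_gk)k_{ij}-2k_{il}k^l{}_j\big)+(\mathcal L_\gamma k)_{ij},
\end{split}
\end{equation}
and that satisfies, locally uniformly in $t$,
\[
h=O(r^{-1}),\qquad k=O(r^{-2}),\qquad N=1+O(r^{-1}),\qquad\gamma=O(r^{-1}).
\]
This contains the setting of Theorems B and C. It follows from \eqref{evolution} that
\begin{equation}\label{slow}
\partial_th=O(r^{-2}),\qquad\partial_tk=O(r^{-3}),
\end{equation}
so $e$, $p$ and $a$ do not depend on $t$.

Optimal pairs can be moved by the Poincar\'e group, and translating $X_r$ shifts $C^i$. To compare different times one must therefore keep the reference frame fixed. Let $\Pi$ be the $L^2(S^2)$ projection onto the ten-dimensional space of infinitesimal motions
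\begin{equation}\label{motions}
y\mapsto(b^0+c\cdot y,\ b+\omega\times y),\qquad b^0\in\R,\quad b,c,\omega\in\R^3 .
\end{equation}
We say that the frame is \emph{fixed} if $A^{(0)}$ does not depend on $t$ and, for each $t$,
\begin{equation}\label{frame}
\Pi\big(V_r(t)-V_r(0)\big)\to0\quad\text{as }r\to\infty .
\end{equation}
The families in \cite[(9.3) and (10.5)]{CWY} satisfy the stronger condition $V_r(t)-V_r(0)=o(1)$. In any case, \eqref{frame} can be arranged without disturbing \eqref{family} by a motion $X\mapsto BX+b$ with $B=I+O(r^{-1})$ and $b=O(1)$.

\section{Comparison with the classical flux integrals}

For an affine function $\phi$ and a symmetric tensor $s$, let
\[
U(\phi,s)=\phi\,\dv\bar s-\bar s(\partial\phi,\cdot),\qquad\text{so that}\qquad
\dv U(\phi,s)=\phi\,\dv\dv\bar s .
\]
With $Y_{ij}=x^i\partial_j-x^j\partial_i$, the classical center of mass and angular momentum integrals are
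\[
\cC^i(r)=\frac1{16\pi}\int_{\Sigma_r}U(x^i,h)(\nu),\qquad
\cJ^{ij}(r)=\frac1{8\pi}\int_{\Sigma_r}k(Y_{ij},\nu).
\]

\begin{lemma}\label{lem:log}
For asymptotically flat vacuum data, $\cC^i$ and $\cJ^{ij}$ are $O(\log r)$. For vacuum data of order $1$ they converge.
\end{lemma}

\begin{proof}
The linearization of scalar curvature at $\delta$ is $\dv\dv\bar h$, so \eqref{constraint} gives
\begin{equation}\label{linconstraint}
\dv\dv\bar h=O(r^{-4}),\qquad\dv\bar k=O(r^{-4}).
\end{equation}
Hence $U(x^i,h)$ and $\bar k(Y_{ij},\cdot)$ have divergence $O(r^{-3})$. As $\bar k(Y_{ij},\nu)=k(Y_{ij},\nu)$, the divergence theorem gives the first claim. For data of order $1$, each integral has the form $c_1r+c_0+o(1)$, and the first claim forces $c_1=0$.
\end{proof}

We now rescale. For $y$ near $S^2$ put
\[
s_r(y)=r\,h(ry),\qquad\kappa_r(y)=r^2k(ry),\qquad w_r=(s_r,\kappa_r,V_r).
\]
The triples $w_r$ are bounded in $C^5$. If all lengths are multiplied by $\varepsilon=1/r$, then $\Sigma_r$ becomes $S^2$, and the metric, second fundamental form and embedding become
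\begin{equation}\label{scaled}
\delta+\varepsilon s,\qquad\varepsilon\kappa,\qquad(0,y)+\varepsilon V,
\end{equation}
with $(s,\kappa,V)=w_r$. The form $\jj$ is unchanged, $\rho$ is multiplied by $r$, and $Z^\alpha$ and $L^{\alpha\beta}$ are multiplied by $r^{-2}$.

Formulas \eqref{rho} and \eqref{j} make sense for \eqref{scaled} with an \emph{arbitrary} triple $w=(s,\kappa,V)$ and small $\varepsilon$. We compute $|H_0|$ and $\alpha_{H_0}$ from the map $(0,y)+\varepsilon V$ alone, take $\sigma$, $|H|$ and $\alpha_H$ from $(\delta+\varepsilon s,\varepsilon\kappa)$, and impose no equation. At $\varepsilon=0$ we have $|H|=|H_0|=2$ and $\alpha_H=\alpha_{H_0}=0$. Thus $\rho$, $\jj$, $\dv_\sigma\jj$ and the integrands of $Z^\alpha$ and $L^{\alpha\beta}$ are smooth functions of $y$, $T$ and the derivatives of $\varepsilon w$ of order at most $4$, and they all vanish at $\varepsilon=0$. A prime will denote $d/d\varepsilon$ at $\varepsilon=0$, with $w$ and $T$ fixed.

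\begin{lemma}\label{lem:linear}
Put $f=V^iy^i$ and $\tau_0=-T^iy^i$. On $S^2$,
\begin{align}
|H_0|'&=-(\tD+2)f,&\alpha_{H_0}'&=\tfrac12\,d(\tD+2)V^0,\label{lin0}\\
2|H|'&=-(\dv\bar s)(\nu)-\tdv s(\nu,\cdot)-\tr_{S^2}s,&\alpha_H'&=\kappa(\nu,\cdot)-\tfrac12\,d\tr_{S^2}\kappa,\label{lin1}
\end{align}
\begin{equation}\label{lin2}
\rho'=\frac{|H_0|'-|H|'}{T^0},\qquad
\jj'=\rho'\,d\tau_0-\tfrac14\,d(\rho'\,\tD\tau_0)-\alpha_{H_0}'+\alpha_H' .
\end{equation}
\end{lemma}

\begin{proof}
The function $V^0$ enters $|H_0|$, and $\kappa$ enters $|H|$, only at order $\varepsilon^2$. So $|H_0|'$ is the first variation of the mean curvature of $S^2\subset\R^3$ under a deformation with normal speed $f$. Likewise $|H|'$ is the first variation of the mean curvature of a fixed surface when the ambient metric varies by $s$. For a surface $\Sigma$ with second fundamental form $I\!I$, twice this variation is
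\[
(d\tr s-\dv s)(\nu)-\dv_\Sigma s(\nu,\cdot)-\langle I\!I,s\rangle
\]
(see for instance \cite{MT}), and on $S^2$ the form $I\!I$ is the round metric.

For $\alpha_H'$, use \eqref{alpha} with $e_4=n$. Then $\langle\nabla e_3,e_4\rangle=k(e_3,\cdot)$ and $\langle H,e_4\rangle=\tr_\Sigma k$. For $\alpha_{H_0}'$, let $e_3$ be the unit normal of the projection of the surface to $\R^3$. Then $e_3=\nu+O(\varepsilon)$ has no time component, and $e_4=\partial_0+\varepsilon\tN V^0+O(\varepsilon^2)$. Hence $\langle\nabla e_3,e_4\rangle'=dV^0$ and $\langle H_0,e_4\rangle'=-\tD V^0$, and \eqref{alpha} applies again.

Finally, at $\varepsilon=0$ we have $\tau=\tau_0$, $\tD\tau_0=-2\tau_0$ and $1+|\tN\tau_0|^2+\tau_0^2=(T^0)^2$. The denominator of \eqref{rho} is therefore $4T^0$, which gives $\rho'$. The formula for $\jj'$ follows from \eqref{j}.
\end{proof}

\begin{proposition}\label{prop:compare}
For asymptotically flat vacuum data and a family satisfying \eqref{family}, put
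\[
\cS^{ij}=\cJ^{ij}-\frac{\cC^ip^j-\cC^jp^i}{e}.
\]
Then
\begin{equation}\label{compare}
Z^i\equiv\frac me\,\cC^i,\qquad Z^0\equiv0,\qquad L^{ij}\equiv\tfrac12\,\cS^{ij},\qquad L^{0i}\equiv0 .
\end{equation}
Here $\equiv$ means that the two sides differ by $Q(w_r)+o(1)$, where in each case $Q$ is a continuous quadratic form on $C^4$ that depends only on $a$.
\end{proposition}

\begin{proof}
Let $F$ be one of the moments $Z^\alpha$, $L^{\alpha\beta}$ of $\Sigma_r$. By scaling and Taylor's formula,
\begin{equation}\label{taylor}
F=r\,F'(w_r,T(r))+Q(w_r,T(r))+O(r^{-1}),
\end{equation}
where $Q(w,T)$ is the integral of a quadratic polynomial in the derivatives of $w$ of order at most $4$, with coefficients smooth in $y$ and $T$. It remains to find $F'$. Since $\rho$ and $\jj$ vanish at $\varepsilon=0$, every other factor in the integrand may be evaluated on the round sphere, where $X=(0,y)$. In particular $(Z^0)'=(L^{0i})'=0$.

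Because $(\tD+2)y^i=0$, formula \eqref{lin0} gives $\int_{S^2}y^i|H_0|'=0$. By \eqref{lin1} and $\tN y^i=\partial_i-y^i\nu$,
\[
-2\int_{S^2}y^i|H|'=\int_{S^2}\Big(y^i(\dv\bar s)(\nu)-s(\nu,\tN y^i)+y^i\tr_{S^2}s\Big)=\int_{S^2}U(y^i,s)(\nu).
\]
For $s=s_r$ the last integral is $16\pi\,\cC^i/r$. Hence
\[
r\,(Z^i)'=\frac r{8\pi}\int_{S^2}y^i\rho'=\frac{\cC^i}{T^0}.
\]

The field $y^i\tN y^j-y^j\tN y^i=Y_{ij}$ is divergence free on $S^2$, so exact forms integrate to zero against it. Modulo exact forms, $\jj'=\rho'\,d\tau_0+\kappa(\nu,\cdot)$. Since $d\tau_0(Y_{ij})=y^jT^i-y^iT^j$, we obtain
\[
2r\,(L^{ij})'=\frac r{8\pi}\int_{S^2}\jj'(Y_{ij})=\cJ^{ij}-\frac{\cC^iT^j-\cC^jT^i}{T^0}.
\]
By \eqref{family} and Lemma \ref{lem:log}, replacing $T(r)$ by $a=(e,p)/m$ in \eqref{taylor} costs only $O(r^{-1}\log r)$.
\end{proof}

In particular all the moments are $O(\log r)$. Thus, up to an error $o(1)$, we may replace $A(r)$ by $A^{(0)}$ in \eqref{EZL}.

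\section{Finiteness of the total conserved quantities}

\begin{theorem}\label{thm:finite}
For vacuum data that are asymptotically flat of order $1$, the limits $C^i$ and $J_i$ exist and are finite.
\end{theorem}

\begin{proof}
The fluxes $\cC^i$ and $\cJ^{ij}$ converge by Lemma \ref{lem:log}. The triples $w_r$ converge in $C^4$, so each $Q(w_r)$ converges. By \eqref{compare} all the moments converge, and by \eqref{EZL} so do $E(K_i)$ and $E(K_{jl})$.
\end{proof}

\section{Evolution under the Einstein equation}

We treat the linear and the quadratic terms of \eqref{compare} in turn.

\begin{lemma}\label{lem:flux}
Along a vacuum evolution, locally uniformly in $t$,
\[
\partial_t\cC^i=p^i+O(r^{-1}),\qquad\partial_t\cJ^{ij}=O(r^{-1}).
\]
\end{lemma}

\begin{proof}
Let $\Ric'$ be the linearized Ricci operator at $\delta$, and let $\partial^2$ be the Euclidean Hessian. By \eqref{evolution},
\[
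\partial_th=-2k+\mathcal L_\gamma\delta+O(r^{-3}),\qquad
\partial_tk=\Ric'(h)-\partial^2N+O(r^{-4}).
\]
Put $G=\Ric'(h)-\frac12\big(\tr\Ric'(h)\big)\delta-\partial^2N+(\tr\partial^2N)\delta$. We have $U(x^i,-2k)=2\bar k(\partial_i,\cdot)+O(r^{-3})$ by \eqref{linconstraint}, and $\delta(Y_{ij},\nu)=0$. Therefore
\begin{align*}
\partial_t\cC^i&=\frac1{8\pi}\int_{\Sigma_r}\bar k(\partial_i,\nu)+\frac1{16\pi}\int_{\Sigma_r}U(x^i,\mathcal L_\gamma\delta)(\nu)+O(r^{-1}),\\
\partial_t\cJ^{ij}&=\frac1{8\pi}\int_{\Sigma_r}G(Y_{ij},\nu)+O(r^{-1}).
\end{align*}
By \eqref{linconstraint}, the first term on the right is $p^i+O(r^{-1})$.

The other two integrals vanish. Indeed, $U(x^i,\mathcal L_\gamma\delta)$ is divergence free for \emph{every} $\gamma$, because $\dv\dv\overline{\mathcal L_\gamma\delta}=0$. Also $G(Y_{ij},\cdot)$ is divergence free for \emph{every} $h$ and $N$, because $Y_{ij}$ is Killing and $\dv G=0$ by the linearized Bianchi identity. Cut off $\gamma$, $h$ and $N$ away from $\Sigma_r$, so that they extend smoothly to $\R^3$, and apply the divergence theorem on the ball of radius $r$.
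\end{proof}

\begin{lemma}\label{lem:rigid}
Along a vacuum evolution, suppose that the families at times $0$ and $t$ satisfy \eqref{family} and \eqref{frame}. Then $w_r(t)-w_r(0)\to0$ in $C^4$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For $s_r$ and $\kappa_r$ this follows from \eqref{slow}. The differences $V_r(t)-V_r(0)$ are bounded in $C^5$, so it suffices to show that every subsequential $C^4$ limit $D=(D^0,\vec D)$ is zero.

Expand the isometry condition and the equation $\dv_\sigma\jj=0$ to first order in $\varepsilon=1/r$. At each of the two times this gives
\[
2\,dy^i\,dV_r^i=s_r|_{TS^2}+O(r^{-1}),\qquad\tdv\jj'(w_r,a)=O(r^{-1}),
\]
where the product of one-forms is symmetric. Both equations are linear in $w_r$. Subtracting and passing to the limit, we find
\[
dy^i\,dD^i=0,\qquad\tdv\jj'\big((0,0,D),a\big)=0 .
\]
Write $\vec D=W+f\nu$ with $W$ tangent to $S^2$. The first equation reads $\mathcal L_W\tilde\sigma=-2f\tilde\sigma$, where $\tilde\sigma$ is the round metric. So $W$ is a conformal Killing field, $W=\omega\times y+\tN(b\cdot y)$, and $f=b\cdot y$. Thus $\vec D=b+\omega\times y$.

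Now $(\tD+2)f=0$, so $\rho'=0$ by Lemma \ref{lem:linear}, and the second equation becomes $\tD(\tD+2)D^0=0$. Hence $D^0=b^0+c\cdot y$. This shows that $D$ has the form \eqref{motions}, and $D=\Pi D=0$ by \eqref{frame}.
\end{proof}

\begin{theorem}\label{thm:evolution}
Consider a vacuum evolution, with $C^i(t)$ and $J_i(t)$ defined as in Definition \ref{def:total} in a fixed frame. Suppose that the limits $C^i(0)$ and $J_i(0)$ exist and are finite, as is the case for initial data of order $1$. Then the limits exist at every time, and
\[
C^i(t)=C^i(0)+t\,\frac{p^i}e,\qquad J_i(t)=J_i(0).
\]
\end{theorem}

\begin{proof}
Fix $t$. For a quantity $F$ attached to $\Sigma_r$, write $[F]=\lim_{r\to\infty}\big(F(r,t)-F(r,0)\big)$. Integrating Lemma \ref{lem:flux} in time gives $[\cC^i]=tp^i$ and $[\cJ^{ij}]=0$, and so
\[
[\cS^{ij}]=-\frac te\,(p^ip^j-p^jp^i)=0 .
\]
The forms $Q$ of Proposition \ref{prop:compare} are the same at both times, and $w_r$ is bounded. Lemma \ref{lem:rigid} therefore gives $[Q(w_r)]=0$. By \eqref{compare},
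\begin{equation}\label{increments}
[Z^i]=t\,\frac{mp^i}e,\qquad[Z^0]=0,\qquad[L^{\alpha\beta}]=0 .
\end{equation}
Now \eqref{EZL}, with $A(r)$ replaced by $A^{(0)}$, yields $[E(K_i)]=t\,mp^i/e$ and $[E(K_{jl})]=0$.
\end{proof}

\section{Conclusion}

Theorem \ref{thm:finite} is Theorem A, and Theorem \ref{thm:evolution} contains Theorems B and C. The proof uses no expansion of the shift and no regularity of the embeddings in $t$. Moreover, \eqref{increments} holds even when the limits $C^i$ and $J_i$ fail to exist. We end with two remarks on conventions.

\begin{remark}\label{rem:push}
One could also let $A$ act by push-forward, replacing $X^\alpha$ by $(A^{-1}X)^\alpha$ in $K_i$ and $K_{jl}$. Then $E(K_{jl})$ and $E(K_i)-A_{i\beta}Z^\beta$ are still linear combinations of the $L^{\alpha\beta}$. So Theorem \ref{thm:finite} and the conservation of $J_i$ hold with the same proofs. If $A^{(0)}$ is the pure boost, \eqref{increments} gives the velocity $p^i/m$ for the resulting center. The value $p^i/e$ in \cite{CWY} belongs to the fields used in its proof and in Section \ref{sec:ql}.
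\end{remark}

\begin{remark}
Some formulas of \cite{CWY} express $\alpha_H$ with the opposite sign of $k$. That convention changes the signs of $a^i$ and of $\cS^{ij}$ in \eqref{compare}, and has no effect on the conclusions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, \textit{The dynamics of general relativity}, in Gravitation: An introduction to current research, Wiley, New York, 1962, 227--265.

\bibitem{BLP} D. Baskaran, S. R. Lau and A. N. Petrov, \textit{Center of mass integral in canonical general relativity}, Ann. Physics \textbf{307} (2003), 90--131, arXiv:gr-qc/0301069.

\bibitem{BOM} R. Beig and N. \'O Murchadha, \textit{The Poincar\'e group as the symmetry group of canonical general relativity}, Ann. Physics \textbf{174} (1987), 463--498.

\bibitem{CM} C. Cederbaum and J. Metzger, \textit{Geometrically defined asymptotic coordinates in General Relativity}, arXiv:2604.07168.

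\bibitem{CS} C. Cederbaum and A. Sakovich, \textit{On center of mass and foliations by constant spacetime mean curvature surfaces for isolated systems in General Relativity}, arXiv:1901.00028.

\bibitem{CW} P.-N. Chen and M.-T. Wang, \textit{Conserved quantities of harmonic asymptotic initial data sets}, arXiv:1409.5105.

\bibitem{CWY1} P.-N. Chen, M.-T. Wang and S.-T. Yau, \textit{Evaluating quasilocal energy and solving optimal embedding equation at null infinity}, Comm. Math. Phys. \textbf{308} (2011), 845--863.

\bibitem{CWY} P.-N. Chen, M.-T. Wang and S.-T. Yau, \textit{Conserved quantities in general relativity: from the quasi-local level to spatial infinity}, Comm. Math. Phys. \textbf{338} (2015), 31--80. Numbering refers to arXiv:1312.0985.

\bibitem{Herzlich} M. Herzlich, \textit{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and hyperbolic manifolds}, arXiv:1503.00508.

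\bibitem{MT} P. Miao and L.-F. Tam, \textit{On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 141--171.

\bibitem{Michel} B. Michel, \textit{Geometric invariance of mass-like asymptotic invariants}, J. Math. Phys. \textbf{52} (2011), 052504, arXiv:1012.3775.

\bibitem{Nerz} C. Nerz, \textit{Time evolution of ADM and CMC center of mass in general relativity}, arXiv:1312.6274.

\bibitem{RT} T. Regge and C. Teitelboim, \textit{Role of surface integrals in the Hamiltonian formulation of general relativity}, Ann. Physics \textbf{88} (1974), 286--318.

\bibitem{WY} M.-T. Wang and S.-T. Yau, \textit{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942.

\end{thebibliography}
\end{document}
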